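# A short proof of the sharp fourth-moment Wasserstein CLT bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Su, Wang and Wang recently proved a sharp fourth-moment bound on the quadratic Wasserstein distance between a sum of independent random vectors and the Gaussian with the same covariance. Their proof, and a later one by Ruan, truncate the increments of an exchangeable pair, expand a score function in an infinite series of Hermite tensors, and estimate the series order by order. We replace these steps by one exact identity, which comes from the symmetry of the geometric mean of two Gaussian densities. What remains is the variance of an independent sum, the Cauchy–Schwarz inequality and an elementary integral. The proof is self-contained apart from Lévy's characterization of Brownian motion. It also lowers the constant on the fourth-moment term to $1/2$.

## 1. Introduction

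Let $X_1,\dots,X_n$ be independent, centered, square-integrable random vectors in $\mathbb R^d$. Put $W=n^{-1/2}\sum_i X_i$ and suppose that
$$
\operatorname{Cov}(W)=\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2),\qquad \sigma_j>0 .
$$
This can always be arranged by rotating and discarding the coordinates that vanish. Let $(X_i')$ be an independent copy of $(X_i)$, and set
$$
\Delta_i=X_i'-X_i,\qquad
b_j=\frac1{n^2\sigma_j^2}\sum_{i=1}^n\mathbb E\big[|\Delta_i|^2\Delta_{ij}^2\big]\in[0,\infty].
$$
Here $|\cdot|$ is the Euclidean norm, and a subscript $j$ denotes a coordinate. As usual, $\mathcal W_2^2(\mu,\nu)$ is the infimum of $\mathbb E|U-U'|^2$ over all couplings of $U\sim\mu$ and $U'\sim\nu$.

**Theorem 1.** *Under these assumptions,*
$$
\mathcal W_2^2\big(\mathcal L(W),N(0,\Sigma)\big)\le\sum_{j=1}^d\min\Big\{2\sigma_j^2,\ \frac{b_j}2\Big\}.
$$

The main theorem of Fang, Su, Wang and Wang [6, Theorem 2.1] is the same statement with the larger right-hand side $2\sum_j\min\{\sigma_j^2,b_j\}$.

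### Previous results

In dimension one, the fourth-moment bound is due to Rio [9]. For i.i.d. vectors with $|X_i|\le\beta$, Zhai [13] obtained the rate $\beta\sqrt{d/n}$ up to a factor $\log n$. Eldan, Mikulincer and Zhai [3] reduced this factor to $\sqrt{\log n}$. Bonis [1] obtained the rate $n^{-1/2}$ for isotropic vectors with finite fourth moments. The theorem of [6] removes the logarithm for every covariance and sharpens Bonis's dependence on the dimension.

The strongest previous result that we know is Ruan's [10, Theorem 1.1]. It gives a single coupling whose mean-square error in each coordinate $j$ is at most $\min\{2\sigma_j^2,C_0b_j\}$, as conjectured in [6]. The constant in that theorem is $C_0=197/208$ (the abstract of [10] prints $197/108$).

These are the two proofs of [6, Theorem 2.1] known to us. Both rest on Bonis's method of truncation and Hermite expansion.

### What is new and what is borrowed

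The new ingredients are the closed formula of Lemma 4 and its estimate in Lemma 5, obtained by conditioning on the Gaussian noise. They remove the truncation, the Hermite polynomials, the tensors and the infinite series. The constant $1/2$ is a by-product.

The following ideas are borrowed. Everything we need from them is proved below.

- The coupling is the Föllmer or stochastic localization coupling [2, 3, 7]. The use of its martingale structure in this problem is from [6]. Lemma 3 is Ruan's version [10, Proposition 3.1], for which we give a short proof that needs no boundedness assumption.
- The weighted formulation in Theorem 2 is Ruan's [10, Theorem 2.1], with $C_0$ in place of $1/2$.
- The splitting of coordinates in Section 2 is from [6]. The Cauchy–Schwarz step in Lemma 5 plays the role of Bessel's inequality there.
- Lemma 4 uses Stein's antisymmetry principle for exchangeable pairs [11]. Fractional powers of likelihood ratios are used in a similar way by Weiss and Weinstein [12] to bound estimation errors from below.

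We do not treat the extensions in [6] to $\mathcal W_p$ for $p>2$ or to strong approximation.

The only result we quote beyond basic probability is **Lévy's characterization** [8, Chapter IV, Theorem 3.6]: a continuous $\mathbb R^d$-valued martingale that starts at $0$ and has quadratic covariation matrix $tI$ is a standard Brownian motion.

## 2. Reduction to a weighted inequality

**Theorem 2.** *Let $\xi_1,\dots,\xi_n$ be independent, centered, square-integrable random vectors in $\mathbb R^d$, and let $(\xi_i')$ be an independent copy. Suppose that $S=\sum_i\xi_i$ has covariance $K=\operatorname{diag}(k_1,\dots,k_d)$ with all $k_j>0$. Then, on an extension of the probability space, there is $G\sim N(0,K)$ such that*
$$
\sum_{j=1}^d k_j\,\mathbb E(S_j-G_j)^2\le\frac12\sum_{i=1}^n\mathbb E|\xi_i'-\xi_i|^4 .
$$

**Proof of Theorem 1 from Theorem 2.** Let $J=\{j:b_j/2<2\sigma_j^2\}$. If $J$ is nonempty, apply Theorem 2 to $\xi_i=(X_{ij}/\sqrt{n\sigma_j})_{j\in J}$. Then $S_j=W_j/\sqrt{\sigma_j}$ and $k_j=\sigma_j$. The variables $Z_j=\sqrt{\sigma_j}\,G_j$, $j\in J$, are independent with laws $N(0,\sigma_j^2)$. By Theorem 2 and Cauchy–Schwarz,
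$$
\sum_{j\in J}\mathbb E(W_j-Z_j)^2
\le\frac1{2n^2}\sum_i\mathbb E\Big(\sum_{j\in J}\frac{\Delta_{ij}^2}{\sigma_j}\Big)^2
\le\frac1{2n^2}\sum_i\mathbb E\Big[|\Delta_i|^2\sum_{j\in J}\frac{\Delta_{ij}^2}{\sigma_j^2}\Big]
=\sum_{j\in J}\frac{b_j}2 .
$$
For $j\notin J$, take $Z_j\sim N(0,\sigma_j^2)$ independent of everything else, so that $\mathbb E(W_j-Z_j)^2=2\sigma_j^2$. Then $Z\sim N(0,\Sigma)$, and the coupling $(W,Z)$ gives the bound. ∎

## 3. Proof of Theorem 2

Let $B$ be a standard Brownian motion in $\mathbb R^d$, independent of all the $\xi_i$ and $\xi_i'$. Define
$$
Y_t=tS+B_t,\qquad V_t=\mathbb E[S-KB_t\mid Y_t],\qquad q_j(t)=\frac{2k_j^2}{(1+k_jt)^3}.
$$
The vectors $S-KB_t$ and $Y_t$ are uncorrelated, so $V_t$ would vanish if $S$ were Gaussian. The weights $q_j$ satisfy
$$
\int_0^\infty t\,q_j(t)\,dt=\int_0^\infty\frac{2s\,ds}{(1+s)^3}=1,
\qquad q_j(t)\le\frac2{k_jt^3}.
\tag{1}
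$$

### 3.1. The coupling

**Lemma 3.** *There is $G\sim N(0,K)$ such that, for every $j$,*
$$
k_j\,\mathbb E(S_j-G_j)^2=\int_0^\infty q_j(t)\,\mathbb EV_{t,j}^2\,dt .
$$

**Proof.** Let $(\mathcal F_t)$ be the filtration generated by $Y$. The bridge $(Y_s-\frac stY_t)_{s\le t}=(B_s-\frac stB_t)_{s\le t}$ is independent of $(S,B_t)$. So for functions of $(S,B_t)$, conditioning on $Y_t$ is the same as conditioning on $\mathcal F_t$.

Put $m_t=\mathbb E[S\mid Y_t]$. By Bayes' formula, this is a continuous function of $(t,Y_t)$ for $t>0$. Since $S-KB_t=(I+tK)S-KY_t$, we have
$$
S-V_t=KB_t+(I+tK)(S-m_t).
\tag{2}
$$

For $s<t$, both $B_t-B_s$ and $S-m_t$ have conditional mean zero given $\mathcal F_s$. Hence $V_t=\mathbb E[S-KB_t\mid\mathcal F_t]$ is a martingale, and so is
$$
\widetilde B_t:=Y_t-\int_0^tm_s\,ds=B_t+\int_0^t(S-m_s)\,ds .
$$
The process $\widetilde B$ is continuous and has the same quadratic covariation as $B$. By Lévy's characterization, it is a standard Brownian motion.

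Let $p_j(t)=k_j(1+k_jt)^{-2}$. This is a probability density on $(0,\infty)$ with tail $\int_t^\infty p_j=(1+k_jt)^{-1}$. If $M$ is a measurable real martingale with $\mathbb EM_t^2=O(1+t)$, then $\mathbb EM_sM_t=\mathbb EM_{s\wedge t}^2$ gives
$$
k_j\,\mathbb E\Big(\int_0^\infty M_t\,p_j(t)\,dt\Big)^2
=2k_j\int_0^\infty\frac{p_j(t)}{1+k_jt}\,\mathbb EM_t^2\,dt
=\int_0^\infty q_j(t)\,\mathbb EM_t^2\,dt .
\tag{3}
$$

Define
$$
G_j=k_j\int_0^\infty\widetilde B_{t,j}\,p_j(t)\,dt.
$$
These are independent centered Gaussian variables, and $\mathbb EG_j^2=k_j$ by (3) and (1). By Fubini's theorem and (2),
$$
G_j=\int_0^\infty\big[k_jB_{t,j}+(1+k_jt)(S_j-m_{t,j})\big]p_j(t)\,dt
=S_j-\int_0^\infty V_{t,j}\,p_j(t)\,dt .
$$
Fubini's theorem applies because $\mathbb E(S_j-m_{t,j})^2\le\mathbb E(S_j-Y_{t,j}/t)^2=1/t$. Finally, apply (3) to $M_t=V_{t,j}$, which satisfies $\mathbb EV_{t,j}^2\le k_j+k_j^2t$. ∎

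### 3.2. A closed formula for $V_t$

Put $a_i=(\xi_i'-\xi_i)/2$. These vectors are independent and symmetric, and
$$
2\sum_i\mathbb E\,a_ia_i^{\top}=K.
\tag{4}
$$
Fix $t>0$ and write
$$
u_i=\langle a_i,B_t\rangle,\qquad h_i=t|a_i|^2,\qquad L_i=e^{u_i-h_i}.
$$
Given $a_i$, the variable $u_i$ has law $N(0,h_i)$. Therefore
$$
\mathbb E[L_i\mid a_i]=e^{-h_i/2},\qquad \mathbb E[L_i^2\mid a_i]=1 .
\tag{5}
$$
In particular, $a_iL_i$ is square integrable.

**Lemma 4.** *We have $V_t=\mathbb E[R\mid Y_t]$, where*
$$
R=2\sum_i a_i(L_i-1)-KB_t .
$$

**Proof.** Let $\gamma$ be the density of $N(0,tI)$. Expanding the squares gives
$$
\gamma(z)\,e^{\langle a,z\rangle-t|a|^2}=\sqrt{\gamma(z)\,\gamma(z-2ta)}\qquad(a,z\in\mathbb R^d).
$$
Let $S^{(i)}=S+2a_i$ be the sum with $\xi_i$ replaced by $\xi_i'$. Integrate over the value $z$ of $B_t$ and substitute $z=y-tS$. For every Borel set $A$, this gives
$$
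\mathbb E\big[a_iL_i\mathbf 1_A(Y_t)\big]
=\int_A\mathbb E\Big[a_i\sqrt{\gamma(y-tS)\,\gamma(y-tS^{(i)})}\Big]\,dy .
$$
Exchanging $\xi_i$ and $\xi_i'$ preserves the joint law, swaps $S$ with $S^{(i)}$, and changes the sign of $a_i$. The inner expectation is therefore zero, and so $\mathbb E[a_iL_i\mid Y_t]=0$. Now write
$$
R=(S-KB_t)+2\sum_ia_iL_i-\sum_i\xi_i' .
$$
The last sum is centered and independent of $Y_t$, so conditioning on $Y_t$ proves the lemma. ∎

### 3.3. Conditioning on the noise

Let $F=\mathbb E[R\mid B_t]$. By Lemma 4 and Jensen's inequality,
$$
\mathbb EV_{t,j}^2\le\mathbb ER_j^2=\mathbb E\operatorname{Var}(R_j\mid B_t)+\mathbb EF_j^2 .
\tag{6}
$$

**Lemma 5.** *Let $\phi(h)=\frac12(1-e^{-2h})-2he^{-h/2}+h$. Then*
$$
\mathbb E\operatorname{Var}(R_j\mid B_t)\le4t\sum_i\mathbb E\big[a_{ij}^2|a_i|^2\big],
\qquad
\sum_j\frac{\mathbb EF_j^2}{k_j}\le2\sum_i\mathbb E\,\phi(t|a_i|^2).
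$$

**Proof.** Given $B_t$, the vector $R$ is a constant plus a sum of independent terms. By (5),
$$
\mathbb E[(L_i-1)^2\mid a_i]=2-2e^{-h_i/2}\le h_i.
$$
Hence
$$
\mathbb E\operatorname{Var}(R_j\mid B_t)\le4\sum_i\mathbb E\big[a_{ij}^2(L_i-1)^2\big]\le4\sum_i\mathbb E\big[a_{ij}^2h_i\big],
$$
which is the first bound.

By (4), $KB_t=2\sum_i\mathbb E[a_iu_i\mid B_t]$, so $F=2\sum_i\mathbb E[a_i(L_i-1-u_i)\mid B_t]$. Since $a_i$ is symmetric and independent of $B_t$, only the part of $L_i-1-u_i$ that is odd in $a_i$ contributes. That is,
$$
F=2\sum_i\mathbb E[a_ir_i\mid B_t],\qquad r_i=e^{-h_i}\sinh u_i-u_i .
$$
Fix the value of $B_t$. For every $\theta\in\mathbb R^d$, Cauchy–Schwarz and (4) give
$$
\langle\theta,F\rangle^2
\le4\Big(\sum_i\mathbb E\langle\theta,a_i\rangle^2\Big)\sum_i\mathbb E[r_i^2\mid B_t]
=2\langle\theta,K\theta\rangle\sum_i\mathbb E[r_i^2\mid B_t].
$$
Taking $\theta=K^{-1}F$ yields $\sum_jF_j^2/k_j\le2\sum_i\mathbb E[r_i^2\mid B_t]$.

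For $u\sim N(0,h)$, we have $\mathbb E\sinh^2u=\frac12(e^{2h}-1)$ and $\mathbb E[u\sinh u]=he^{h/2}$. Thus $\phi(h)=\mathbb E(e^{-h}\sinh u-u)^2\ge0$, and $\mathbb E[r_i^2\mid a_i]=\phi(h_i)$. Taking expectations gives the second bound. ∎

### 3.4. Integration

Insert (6) into Lemma 3, sum over $j$, and apply Lemma 5. Use the identity in (1) for the variance term and the inequality in (1) for the term with $F$. This gives
$$
\begin{aligned}
\sum_jk_j\,\mathbb E(S_j-G_j)^2
&\le4\sum_i\mathbb E|a_i|^4+4\sum_i\mathbb E\int_0^\infty\frac{\phi(t|a_i|^2)}{t^3}\,dt\\
&=4\Big(1+\int_0^\infty\frac{\phi(h)}{h^3}\,dh\Big)\sum_i\mathbb E|a_i|^4 .
\end{aligned}
\tag{7}
$$
We have $\phi(0)=\phi'(0)=\phi''(0)=0$, the derivative $\phi'$ is bounded on $[0,\infty)$, and
$$
\phi''(h)=2\big(e^{-h/2}-e^{-2h}\big)-\tfrac h2e^{-h/2}.
$$
Two integrations by parts therefore produce no boundary terms. Using $(e^{-h/2}-e^{-2h})/h=\int_{1/2}^2e^{-sh}\,ds$, we get
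$$
\int_0^\infty\frac{\phi(h)}{h^3}\,dh
=\frac12\int_0^\infty\frac{\phi''(h)}h\,dh
=\int_{1/2}^2\frac{ds}s-\frac12
=\log4-\frac12<1 .
$$
So the right-hand side of (7) is at most $8\sum_i\mathbb E|a_i|^4=\frac12\sum_i\mathbb E|\xi_i'-\xi_i|^4$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Comparison with the earlier proofs

We compare only with the part of [6] needed for $p=2$. That argument imports the Föllmer representation from [5], the martingale property from [7], a score formula and a Hermite inequality from [1], and an exchangeable-pair expansion from [4]. It truncates the increments at a level depending on time. It then centers and bounds a conditional moment tensor at each Hermite order, treating the orders $0$, $1$ and $k\ge3$ separately. Finally it sums the series and integrates.

Ruan's proof [10] also truncates the increments and expands in Hermite tensors. It derives the coupling from a stochastic differential equation for bounded summands, and then removes the boundedness by approximation.

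Two choices make the truncation and the expansion unnecessary here.

1. **The geometric mean.** The proof of Lemma 4 needs only a symmetric function of the two densities $\gamma(y-tS)$ and $\gamma(y-tS^{(i)})$. Their arithmetic mean leads to the likelihood ratio $L_i^2$, whose Hermite expansion underlies the series in [6]. This ratio has conditional second moment $e^{4h_i}$, so large increments must be cut off. The geometric mean leads to $L_i$, whose conditional second moment is $1$ for increments of every size.

2. **The order of conditioning.** Conditioning on the summands leaves a function of a $d$-dimensional Gaussian vector, which is then decomposed into Hermite components. Conditioning on the noise leaves a sum of independent vectors. One split into mean and variance then suffices, and every Gaussian moment to be computed is one-dimensional.

## 5. The simultaneous bound

This section is not needed for Theorem 1. It shows that Theorem 2 also gives Ruan's refinement [10, Theorem 1.1] with the smaller constant. Deducing the refinement from the weighted inequality is Ruan's idea.

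**Corollary 6.** *Let $c_j=\min\{2\sigma_j^2,b_j/2\}$. There is a coupling of $W$ and $Z\sim N(0,\Sigma)$ such that $\mathbb E(W_j-Z_j)^2\le c_j$ for all $j$ simultaneously.*

**Proof.** Let $\mathcal E\subset\mathbb R^d$ be the set of vectors $e=(\mathbb E(W_j-Z_j)^2)_{j\le d}$ arising from couplings. The couplings form a convex, weakly compact set, over which $(W_j-Z_j)^2\le2W_j^2+2Z_j^2$ is uniformly integrable. Hence $\mathcal E$ is convex and compact.

Given $\lambda_1,\dots,\lambda_d>0$, repeat the argument of Section 2 with the same set $J$ and with
$$
\xi_{ij}=X_{ij}\sqrt{\frac{\lambda_j}{n\sigma_j}},\qquad k_j=\lambda_j\sigma_j,\qquad Z_j=\sqrt{\frac{\sigma_j}{\lambda_j}}\,G_j\qquad(j\in J).
$$
Now $k_j(S_j-G_j)^2=\lambda_j^2(W_j-Z_j)^2$, and
$$
\Big(\sum_{j\in J}\frac{\lambda_j\Delta_{ij}^2}{\sigma_j}\Big)^2\le|\Delta_i|^2\sum_{j\in J}\frac{\lambda_j^2\Delta_{ij}^2}{\sigma_j^2}.
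$$
We obtain $e\in\mathcal E$ with $\sum_j\lambda_j^2e_j\le\sum_j\lambda_j^2c_j$. Thus
$$
\min_{e\in\mathcal E}\langle v,e\rangle\le\langle v,c\rangle
\tag{8}
$$
for all $v\in(0,\infty)^d$, and by continuity for all $v\in[0,\infty)^d$.

Suppose that $\mathcal E$ is disjoint from the closed convex set $C=\{x:x_j\le c_j\text{ for all }j\}$. Strict separation gives a vector $v$ with $\min_{e\in\mathcal E}\langle v,e\rangle>\sup_{x\in C}\langle v,x\rangle$. Since the supremum is finite, $v\in[0,\infty)^d$ and the supremum equals $\langle v,c\rangle$. This contradicts (8). ∎

## References

1. T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, *Probab. Theory Related Fields* 178 (2020), 827–860.
2. R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013), 532–569.
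3. R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, *Ann. Probab.* 48 (2020), 2494–2524.
4. X. Fang and Y. Koike, From $p$-Wasserstein bounds to moderate deviations, *Electron. J. Probab.* 28 (2023).
5. X. Fang, Y. Koike and Z.-Y. Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557 (2026).
6. X. Fang, Z.-Y. Su, J. Wang and X. Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354 (2026).
7. J. Lehec, Representation formula for the entropy and functional inequalities, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013), 885–899.
8. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
9. E. Rio, Upper bounds for minimal distances in the central limit theorem, *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009), 802–817.
10. Y. Ruan, Simultaneous coordinate-wise Wasserstein central limit theorem in high dimensions, arXiv:2611.33258 (2026).
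11. C. Stein, *Approximate Computation of Expectations*, IMS Lecture Notes–Monograph Series 7, 1986.
12. A. J. Weiss and E. Weinstein, A lower bound on the mean-square error in random parameter estimation, *IEEE Trans. Inform. Theory* 31 (1985), 680–682.
13. A. Zhai, A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate, *Probab. Theory Related Fields* 170 (2018), 821–845.
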